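# Collapsing the Boundary Manifold of a Real Line Arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hironaka showed that the complement of a real line arrangement in $\mathbb C^2$ is homotopy equivalent to its boundary 3-manifold with an image of the incidence graph collapsed, and that this model depends only on the ordered incidence graph. We give a short, self-contained proof. One explicit homotopy, which shrinks imaginary parts, yields the homotopy type, and the map of the graph is read off from a half-plane. The computation also corrects the 1997 statement in two places.

## 1 Introduction

Let $\mathcal A$ be a finite nonempty set of lines in $\mathbb C^2$, with union $\mathcal L$, complement $E$ and set of intersection points $\mathcal P$. The *incidence graph* $\Gamma$ has a vertex $v_L$ for each line, a vertex $v_p$ for each $p\in\mathcal P$, and an edge $e(L,p)$ from $v_L$ to $v_p$ whenever $p\in L$. The reversed edge is $e(p,L)$. Isomorphisms of incidence graphs must respect the two kinds of vertices. The *boundary manifold* $M$ is the boundary of a regular neighborhood of $\mathcal L$.

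The incidence graph does not determine $\pi_1(E)$ in general [Ry]. Hironaka [H1] showed that it does determine $M$, and that for real lines a little more data recovers $E$ from $M$. The four theorems below are hers and keep her numbering. The main one is Theorem 4, which we state in corrected form.

**Theorem 1.** *The manifold $M$ is a graph manifold over $\Gamma$. It is a union of Seifert fibered pieces $M_L$ and $M_p$, one for each vertex, glued along incompressible tori $T_{L,p}$, one for each edge. Every isomorphism of incidence graphs is induced by a homeomorphism of boundary manifolds that respects the pieces.*

**Theorem 2.** *Suppose $\mathcal P\neq\emptyset$. Then $M_p$ is the exterior of a Hopf link with $\deg v_p$ components, and $M_L$, truncated at infinity, is the exterior of a Hopf link with $\deg v_L+1$ components. Let $(\mu_{L,p},\lambda_{L,p})$ and $(\mu_{p,L},\lambda_{p,L})$ be the meridian and longitude that $T_{L,p}$ receives from $M_p$ and from $M_L$, oriented as in Section 2. Then*
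$$\mu_{p,L}=\lambda_{L,p},\qquad \lambda_{p,L}=\mu_{L,p}+\lambda_{L,p}.$$

Call $\mathcal A$ *real* if its lines have real equations.

**Theorem 3.** *If $\mathcal A$ is real, there is a map $f:\Gamma\to M$, taking each vertex into the corresponding piece, such that $E\simeq M/f(\Gamma)$.*

For a real arrangement, choose real coordinates in which no line is vertical. Order the lines through each point by decreasing slope, and the points on each line by decreasing $x$-coordinate. This makes $\Gamma$ the *ordered incidence graph*. Paths are multiplied from left to right.

**Theorem 4.** *Let $\mathcal A$ be real. There are base points $z_L\in M_L$ and $z_p\in M_p$, paths $\tau_{L,p}\subset M_L\cup M_p$ from $z_L$ to $z_p$ meeting $T_{L,p}$ once, and meridians $\mu_{L,p}\in\pi_1(M_p,z_p)$, all given explicitly in Section 3, and a map $f:\Gamma\to M$ with the following properties.*

(i) *$f(v_L)=z_L$ and $f(v_p)=z_p$.*

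(ii) *If $p_1,p_2,\dots$ are the ordered points on $L$, then, up to homotopy fixing endpoints,*
$$f(e(L,p_j))=g_{L,p_1}\cdots g_{L,p_{j-1}}\,\tau_{L,p_j}.$$
*Here, if $L_1,\dots,L_r$ are the ordered lines through $p$ and $L=L_k$,*
$$g_{L,p}=\tau_{L,p}\,\mu_{L_1,p}\cdots\mu_{L_{k-1},p}\,\tau_{L,p}^{-1}.$$

(iii) *$f(e(p,L))=f(e(L,p))^{-1}$.*

(iv) *$E$ is homotopy equivalent to $M/f(\Gamma)$ and to the mapping cone of $f$.*

*Moreover, the pair $(M,f(\Gamma))$ is determined up to homeomorphism by the ordered incidence graph.*

The statement in [H1] allows arbitrary paths $\tau_{L,p}$, and has a conjugate of $\mu_{L,p}$ in place of the product $\mu_{L_1,p}\cdots\mu_{L_{k-1},p}$. Section 4 shows by examples that each of these can give the wrong fundamental group. We refer throughout to the arXiv text of 1997. We have not compared the journal version, which also treats pseudo-real and unknotted arrangements.

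The proof in [H1] projects $E$ to the $x$-axis, lifts a retraction of the base, and follows the fibers by means of pictures. A condensed form of that argument, without formula (ii), is in [H2, §3.1]. Adiprasito [A] approaches a generalization of Theorem 3 through discrete Morse theory, and notes that this does not recover the explicit map. Florens, Guerville-Ballé and Marco-Buzunáriz [FGM] compute $\pi_1(M)\to\pi_1(E)$ for complex arrangements from braided wiring diagrams.

We use no fibration of $E$, no Morse theory and no braids. Shrinking the imaginary part of a point moves it toward all the lines at once. As a result, a single formula deforms $E$ into the union of the neighborhood and the real chambers (Lemma 3.1).

Several ingredients are borrowed. The map $f$, the idea of a plane touching $M$ along the real lines, and the semicircular detours come from [H1] and [H2]. Separating real and imaginary parts is standard in the subject [S], [Y]. That the chambers supply all the missing cells is suggested by Varchenko's count of critical points [V]. Theorems 1 and 2 are by now standard (see [CS]), and we prove them because Theorem 4 is phrased in their terms.

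Section 2 proves Theorems 1 and 2. Section 3 proves Theorems 3 and 4. The proof of Theorem 3 uses only Lemma 2.1 and the definition of the pieces.

## 2 Boundary manifolds

**Regular neighborhood.** After a linear change of coordinates, each line $L$ is the zero set of $\ell_L=y-a_Lx-b_L$. Write $x_p$ for the first coordinate of $p\in\mathcal P$.

Choose $\epsilon,R>0$ so that the closed disks of radius $2\epsilon$ about the distinct numbers $x_p$ are disjoint and lie in $|x|<R$. For $\delta>0$ put
$$d=\min_L|\ell_L|,\qquad N_L=\{|\ell_L|\le\delta\},\qquad N=\{d\le\delta\},\qquad M=\{d=\delta\}.$$
Take $\delta$ so small that the tubes $N_L$ of parallel lines are disjoint, and $2\delta<\epsilon|a_K-a_L|$ for all nonparallel $K,L$. If $K\cap L=\{p\}$, then $\ell_K-\ell_L=(a_L-a_K)(x-x_p)$. Hence, for $0<t\le1$,
$$|\ell_K|\le t\delta\ \text{ and }\ |\ell_L|\le t\delta\quad\Longrightarrow\quad|x-x_p|<t\epsilon. \tag{1}$$

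**Lemma 2.1.** *There is a homotopy $\Phi_t:N\to N$, $0\le t\le1$, with $\Phi_1=\mathrm{id}$ and $d\circ\Phi_t=td$, such that $(z,t)\mapsto\Phi_t(z)$ is a homeomorphism $M\times(0,1]\to N\setminus\mathcal L$. If $\mathcal A$ is real, $\Phi_t$ takes real points to real points.*

**Proof.** Let $\psi_t:\mathbb C\to\mathbb C$ be the identity outside the disks of radius $2\epsilon$. On each radius of such a disk, let it multiply the distance to the center by $t$ up to distance $\epsilon$, and be affine on the rest. In the coordinates $(x,\ell_L)$ on $N_L$, set
$$\Phi_t(x,\ell)=(\psi_t(x),t\ell).$$
By (1), on $N_K\cap N_L$ both formulas give the homothety of ratio $t$ centered at $K\cap L$. So $\Phi_t$ is well defined.

For $t>0$, the inverse formulas $(\psi_t^{-1}(x),\ell/t)$ on the tubes $\{|\ell_L|\le t\delta\}$ agree on overlaps for the same reason. Thus $\Phi_t$ is a homeomorphism of $N$ onto $\{d\le t\delta\}$, and the two sets of formulas give $d\circ\Phi_t=td$. The inverse of $(z,t)\mapsto\Phi_t(z)$ is $z'\mapsto(\Phi_t^{-1}(z'),t)$ with $t=d(z')/\delta$. The last assertion is clear from the formula. ∎

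So $N$ is a regular neighborhood, and $M$ does not depend on the small number $\delta$. The neighborhood in [H1] also includes a small ball about each $p\in\mathcal P$. This only moves the piece $M_p$ defined below radially onto a sphere.

**Graph manifold.** Set
$$M_L=\{|\ell_L|=\delta,\ \ |x-x_p|\ge\epsilon\text{ for all }p\in L\cap\mathcal P\},$$
$$M_p=\Big\{\min_{L\ni p}|\ell_L|=\delta,\ \ |x-x_p|\le\epsilon\Big\}.$$
By (1), $M_L$ meets no tube except $N_L$. Also, if $p\in L$, a point of $N_L$ with $|x-x_p|\le\epsilon$ lies only in tubes of lines through $p$. Indeed, if it lies in another tube $N_K$ and $K\cap L=\{q\}$, then (1) gives $x_q=x_p$, so $q=p$. Hence $M$ is the union of these pieces, and they meet only in the tori
$$T_{L,p}=M_L\cap M_p=\{|\ell_L|=\delta,\ |x-x_p|=\epsilon\},\qquad p\in L.$$

The coordinates $(x,\ell_L)$ exhibit $M_L$ as a plane with holes times a circle. The part of $M$ with $|x|\ge R$ is a union of product ends, and *truncating* means discarding $|x|>R$. This affects none of the homotopy types below.

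To describe $M_p$, move $p$ to the origin and let $w=y/x\in\mathbb P^1$. Let $F_p$ be $\mathbb P^1$ minus the open disks $|w-a_L|<\delta/\epsilon$ for $L\ni p$. The closures of these disks are disjoint.

**Lemma 2.2.** *Radial projection identifies $M_p$ with the preimage of $F_p$ under the Hopf map $S^3\to\mathbb P^1$. For each $L\ni p$, the map $(w,\ell_L/|\ell_L|):M_p\to F_p\times S^1$ is a homeomorphism.*

**Proof.** On the complex line of slope $w$ we have $|\ell_K|=|x|\,|w-a_K|$ for $K\ni p$. So this line meets $M_p$ in one circle centered at the origin if $w\in F_p$, and misses $M_p$ otherwise. For $w=\infty$ the circle is $|y|=\delta$. Both maps are therefore continuous bijections of compact Hausdorff spaces. ∎

**Proof of Theorem 2.** On $T_{L,p}$, let $m$ be the loop on which $\ell_L$ turns once positively with $x$ fixed. Let $c$ be the loop on which $x-x_p$ turns once positively with $\ell_L$ fixed.

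By Lemma 2.2, $M_p$ is a Hopf link exterior. Linking number with the component $L\cap S^3$ is the winding number of $\ell_L$. So $(\mu_{L,p},\lambda_{L,p})=(m,c)$.

Send $(x,\ell)\in M_L$ to the unit vector in the direction of $(x\bar\ell,\bar\ell)$. This identifies the truncated $M_L$ with the Hopf preimage of a sphere with $\deg v_L+1$ holes. Linking number with the component over $x_p$ is, up to sign, the winding number of $(x-x_p)\bar\ell$. So $c$ is a meridian and $m+c$ is a longitude. Orient the components by $m$, and orient the sphere so that $c$ is a positive meridian; the link is then the mirror image of the positive Hopf link. This gives $(\mu_{p,L},\lambda_{p,L})=(c,m+c)$. ∎

**Proof of Theorem 1.** Each piece is a planar surface times a circle. If $\mathcal P\ne\emptyset$, each truncated surface has at least two boundary circles, so the tori are incompressible. If $\mathcal P=\emptyset$, there are no tori.

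Let $L\mapsto L'$, $p\mapsto p'$ be an isomorphism of incidence graphs, and use the same $\epsilon,R,\delta$ for both arrangements. Choose homeomorphisms of $\mathbb C$ as follows:

- $\phi_L$ is the identity for $|x|\ge R$ and, for each $p\in L\cap\mathcal P$, translates the disk $|x-x_p|\le\epsilon$ to the disk about $x_{p'}$;
- $\phi_p$ is at bounded distance from the identity and, for each $L\ni p$, translates the disk $|w-a_L|\le\delta/\epsilon$ to the disk about $a_{L'}$.

Define $\beta:M_L\to M_{L'}$ by $(x,\ell)\mapsto(\phi_L(x),\ell)$. With $p$ and $p'$ as origins, consider
$$(x,y)\mapsto\big(x,\ y+(\phi_p(w)-w)x\big),\qquad(0,y)\mapsto(0,y). \tag{2}$$
This is a homeomorphism of $\mathbb C^2$, since $\phi_p(w)-w$ is bounded. It commutes with scalars and takes slope $w$ to slope $\phi_p(w)$. Following it by radial projection gives a homeomorphism $\beta:M_p\to M_{p'}$, by Lemma 2.2. On $T_{L,p}$ both definitions preserve the coordinates $(x-x_p,\ell_L)$, so they fit together. ∎

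## 3 Real line arrangements

Now let all $a_L$ and $b_L$ be real. We use two standard facts.

(A) If a homotopy of $Y$ starts at the identity, keeps a subspace $X$ inside $X$, and ends with image in $X$, then the inclusion $X\subset Y$ is a homotopy equivalence.

(B) Collapsing a contractible subcomplex of a CW complex is a homotopy equivalence [Ha, Proposition 0.17]. If a CW complex is attached to a space along a subcomplex, then compatible homotopy equivalences of the complex, the subcomplex and the space induce a homotopy equivalence of the results [B, 7.5.7]. In particular, if $f$ is a homotopy equivalence from a graph to a subcomplex $Z\subset M$, then $M/Z$ is homotopy equivalent to the mapping cone of $f:\Gamma\to M$.

The subsets of $\mathbb C^2$ to which we apply (B) are closed and semialgebraic, so they are subcomplexes of one locally finite triangulation [Ło].

**Shrinking the imaginary part.** Write points of $\mathbb C^2$ as $u+i\eta$ with $u,\eta\in\mathbb R^2$. If $\ell'_L$ is the linear part of $\ell_L$, then
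$$|\ell_L(u+i\eta)|^2=\ell_L(u)^2+\ell'_L(\eta)^2. \tag{3}$$
In the real plane put
$$\Sigma=\mathcal L\cap\mathbb R^2,\qquad U=\{d\le\delta\},\qquad V=\{d\ge\delta\},\qquad h(u)=\sqrt{\max(\delta^2-d(u)^2,\,0)}.$$

**Lemma 3.1.** *$E$ is homotopy equivalent to $M\cup V$.*

**Proof.** Let $\|\eta\|=\max_L|\ell'_L(\eta)|$, and define
$$\rho_t(u+i\eta)=u+i(1-t+t\kappa)\eta,\qquad \kappa=\frac{h(u)}{\delta+\|\eta\|}\in[0,1].$$
By (3), multiplying $\eta$ by a positive number does not change which $\ell_L$ vanish. The factor $1-t+t\kappa$ can be zero only if $h(u)=0$, and then no $\ell_L(u)$ vanishes. So $\rho_t$ maps $E$ to $E$.

It increases no $|\ell_L|$ and fixes real points, so it maps $X=(N\setminus\mathcal L)\cup V$ into itself. If $u\in V$, then $\rho_1(u+i\eta)=u$. If $u\in U$, then $\kappa\|\eta\|\le h(u)$ and (3) give
$$d(\rho_1(u+i\eta))^2\le d(u)^2+h(u)^2=\delta^2.$$
Thus $\rho_1(E)\subset X$, and $E\simeq X$ by (A).

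By Lemma 2.1, $N\setminus\mathcal L$ deformation retracts onto $M$. Since $V\cap N\subset M$, this extends by the identity on $V$ to a deformation retraction of $X$ onto $M\cup V$. ∎

**Proof of Theorem 3.** Put $s(u)=u-(0,ih(u))$. The set $\Pi=s(\mathbb R^2)$ is homeomorphic to a plane. By (3), $d(s(u))=\max(\delta,d(u))$, and $s$ is the identity on $V$. Therefore $M\cup V=M\cup\Pi$ and $M\cap\Pi=s(U)$. Collapsing $\Pi$ gives
$$E\simeq M\cup\Pi\simeq M/s(U).$$

The inclusion $\Sigma\subset U$ is a homotopy equivalence, by (A) and Lemma 2.1. Define $\sigma:\Gamma\to\Sigma$ by sending $v_p$ to $p$, sending $v_L$ to the point of $L$ with $x=R$, and extending linearly over edges. Each of $\Gamma$, $\sigma(\Gamma)$ and $\Sigma$ is obtained from $\mathcal P$ by attaching, for each line $L$, one tree along $L\cap\mathcal P$. The trees are the star of $v_L$, a segment, and the real line, respectively. By (B), $\sigma$ is a homotopy equivalence both to $\sigma(\Gamma)$ and to $\Sigma$.

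Set
$$f=s\circ\sigma=\sigma-(0,i\delta).$$
Then $f(v_L)\in M_L$ and $f(v_p)\in M_p$, and $f$ is a homotopy equivalence both to $f(\Gamma)$ and to $s(U)$. By (B), $M/f(\Gamma)$ and $M/s(U)$ are both homotopy equivalent to the mapping cone of $f$. ∎

**Paths and meridians.** The *$L$-lift* of a path in the $x$-plane is the path above it on which $\ell_L=-i\delta$. Lifts of real segments lie in $s(\Sigma)\subset M$. For $p\in L\cap\mathcal P$, the lift of the circle $|x-x_p|=\epsilon$ lies in $T_{L,p}$. The path $f(e(L,p))$ is the lift of the segment from $R$ to $x_p$.

Put $z_L=f(v_L)$ and $z_p=f(v_p)$, and define three paths.

- $\tau_{L,p}$ is the lift of the path from $R$ to $x_p$ that follows the real axis, except that it passes each earlier point of $L\cap\mathcal P$ along the lower semicircle of radius $\epsilon$.
- $\mu_{L,p}$ leaves $z_p$ along the lift of $[x_p,x_p+\epsilon]$, runs once around the loop $m$ on $T_{L,p}$, and returns the same way.
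- $\omega_{L,p}$ is the lift of the counterclockwise boundary of the lower half of the disk $|x-x_p|\le\epsilon$, starting at $x_p$.

**Lemma 3.2.** *If $L_1,\dots,L_r$ are the ordered lines through $p$, then*
$$\omega_{L_k,p}=\mu_{L_1,p}\cdots\mu_{L_{k-1},p}\quad\text{in }\pi_1(M_p,z_p).$$

**Proof.** Move $p$ to the origin and write $a_1>\dots>a_r$ for the slopes. We compare the two loops in each factor of the product $F_p\times S^1$ given by Lemma 2.2 for $L_k$.

The function $\ell_{L_k}$ is constant on $\omega_{L_k,p}$. On the circular part of $\mu_{L_n,p}$ it equals $\ell_{L_n}+(a_n-a_k)\epsilon$. This has winding number zero for $n\neq k$, because $\delta<|a_n-a_k|\epsilon$. So both loops are trivial in $S^1$.

On an $L_n$-lift we have $w=a_n-i\delta/x$. Thus $\mu_{L_n,p}$ projects to the loop in $F_p$ that rises from $\infty$ along the vertical ray below $a_n$, circles the hole at $a_n$ counterclockwise, and returns. The loop $\omega_{L_k,p}$ projects to the line $\operatorname{Re}w=a_k$, traversed downward and passing to the right of the hole at $a_k$.

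This is the counterclockwise boundary of the region to its right, which contains exactly the holes at $a_1,\dots,a_{k-1}$ and their rays. So it is the product of the loops around these holes, the rightmost first. ∎

**Proof of Theorem 4.** Properties (i) and (iii) hold by construction, and (iv) was shown in the proof of Theorem 3.

Let $I_j$ be the $L$-lift of the segment from $x_{p_j}$ to $x_{p_{j+1}}$. Cancelling the arcs that are traversed forward and then backward gives
$$\tau_{L,p_j}\,I_j\simeq\big(\tau_{L,p_j}\,\omega_{L,p_j}\,\tau_{L,p_j}^{-1}\big)\,\tau_{L,p_{j+1}}.$$
By Lemma 3.2, the loop in parentheses is $g_{L,p_j}$. Since $f(e(L,p_1))=\tau_{L,p_1}$ and $f(e(L,p_{j+1}))\simeq f(e(L,p_j))\,I_j$, formula (ii) follows by induction.

Finally, suppose that the isomorphism in the proof of Theorem 1 preserves the orderings. Then we may take each $\phi_L$ to map the real axis increasingly onto itself. We may also take $\phi_p(w)=\phi(\operatorname{Re}w)+i\operatorname{Im}w$, where $\phi$ is an increasing homeomorphism of $\mathbb R$ depending on $p$. The map (2) then sends $(t,a_Lt-i\delta)$ to $(t,a_{L'}t-i\delta)$ for real $t$. So $\beta$ carries each path $f(e(L,p))$ onto the corresponding path of the second arrangement. ∎

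**Fundamental group.** Assume $\mathcal P\ne\emptyset$. The product structure used in Lemma 3.2 gives
$$G_p:=\pi_1(M_p,z_p)=\langle\,\mu_{L_1,p},\dots,\mu_{L_r,p}\mid \mu_{L_1,p}\cdots\mu_{L_r,p}\text{ is central}\,\rangle.$$

**Corollary 3.3.** *The group $\pi_1(E)$ is the free product of the $G_p$ modulo the relations*
$$\mu_{L,p_{j+1}}=\omega_{L,p_j}\,\mu_{L,p_j}\,\omega_{L,p_j}^{-1}, \tag{4}$$
*one for each pair of consecutive points on a line.*

**Proof.** By van Kampen's theorem, the group of the mapping cone is generated by the vertex groups and symbols $\tau_{L,p}$, subject to the torus relations and to $f(e)=1$ for all edges $e$. The group $\pi_1(M_L)$ is the product of the fiber group $\langle m_L\rangle$ and a free group with one generator $c_{L,p}$ for each hole. The torus relations are
$$m_L=\tau_{L,p}\,\mu_{L,p}\,\tau_{L,p}^{-1},\qquad c_{L,p}=\tau_{L,p}\,\lambda_{L,p}\,\tau_{L,p}^{-1}.$$
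They imply that $m_L$ and $c_{L,p}$ commute. By (ii), the relations $f(e)=1$ say that $\tau_{L,p_1}=1$ and $\tau_{L,p_{j+1}}=\tau_{L,p_j}\omega_{L,p_j}^{-1}$. Eliminating $c_{L,p}$, $\tau_{L,p}$ and $m_L$ leaves (4). ∎

This is a form of Randell's presentation [Ra].

## 4 Comparison with the original statement

**Base points.** Moving a base point inside its piece, and dragging the paths along, changes $f$ only by a homotopy. So the mapping cone does not depend on the base points.

In [H1] the product in (ii) starts at $g_{L,p_2}$. To obtain that form, multiply every $f(e(L,p))$ on the left by $g_{L,p_1}^{-1}$, which is again a homotopy of $f$. Then rename $\tau_{L,p_1}\omega_{L,p_1}^{-1}$ as $\tau_{L,p_1}$.

The two remaining differences are corrections. In the examples we compute with mapping cones, or equivalently with quotients by embedded representatives of $f$.

**The word.** In place of $\omega_{L_k,p}$, Theorem 4 of [H1] has
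$$\omega'_{L_k,p}=\mu_{L_1,p}\cdots\mu_{L_k,p}\,\mu_{L_{k-1},p}^{-1}\cdots\mu_{L_1,p}^{-1}.$$
This is the conjugated meridian on the right side of (4), whereas (ii) needs the conjugating element. If $f$ is built from $\omega'$ and the paths of Section 3, the proof of Corollary 3.3 shows that its cone has a group $G'$ presented by (4) with $\omega'$ in place of $\omega$.

Take four lines through the origin $p$, with slopes $2,1,-1,-2$ and meridians $\mu_1,\dots,\mu_4\in G_p$. Add the lines $y=3x-1$ and $y=3x+1$, with meridians $\alpha$ and $\alpha'$. All other intersection points are double points, and their groups are abelian. So $\pi_1(E)$ is generated by $G_p$, $\alpha$ and $\alpha'$, subject to
$$[\alpha,\mu_k]=1,\qquad[\alpha',\omega_k\mu_k\omega_k^{-1}]=1\qquad(k=1,\dots,4),$$
where $\omega_k=\mu_1\cdots\mu_{k-1}$. The elements $\omega_k\mu_k\omega_k^{-1}$ generate $G_p$, so $\pi_1(E)$ is the direct product of $G_p$ and the free group on $\alpha,\alpha'$. In particular it is a quotient of $G'$.

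Now map to the symmetric group $S_3$ by
$$\mu_1,\mu_4,\alpha'\mapsto(12),\qquad\mu_2,\mu_3\mapsto(13),\qquad\alpha\mapsto1.$$
Then $\mu_1\mu_2\mu_3\mu_4\mapsto1$, and $\omega'_k\mu_k\omega_k'^{-1}\mapsto(12)$ for every $k$. So this defines a homomorphism on $G'$. It does not factor through $\pi_1(E)$, because the images of $\alpha'$ and $\mu_2$ do not commute. Hence $G'$ has more homomorphisms to $S_3$ than $\pi_1(E)$ has, and the two groups are not isomorphic.

**The paths.** For three lines in general position, $\pi_1(E)=\mathbb Z^3$, and the formula in [H1] reads $f(e)=\tau_e$ for every edge. Fix one line $L$, write $c_j=c_{L,p_j}$, and replace $\tau_{L,p_2}$ by $\gamma\,\tau_{L,p_2}$, where $\gamma=c_2c_1$. This path still lies in $M_L\cup M_{p_2}$ and can be taken to meet their common torus once.

In the cone, the meridians of the other two lines become $c_1$ and $\gamma c_2\gamma^{-1}$. The computation in Corollary 3.3 then gives the group
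$$\mathbb Z\times\langle\,c_1,c_2\mid[c_1,\gamma c_2\gamma^{-1}]\,\rangle.$$
This maps onto $S_3$ by $c_1\mapsto(12)$, $c_2\mapsto(13)$, so it is not abelian. The paths must therefore be specified, as they are in the proof in [H1] and in Section 3 above.
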